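# Fixed Points and Definable Behaviours in Ludics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ludics, any set of designs closed under bi-orthogonality is a type, and few of these types come from formulas. We determine which ones come from μMALL, multiplicative-additive linear logic with least and greatest fixed points. This answers a question of Pavaux. A behaviour denotes a μMALL formula if and only if it is regular, remains so on infinite plays, and has its winning threads recognised by a finite automaton. Equivalently, it and its orthogonal are both generated by tree automata. Regularity alone does not suffice, even for behaviours generated by an automaton. The proof shows that orthogonality forces the thread condition of non-wellfounded proof theory. An automaton on one side only corresponds to μMALL with union types, for which inclusion and μMALL-definability are decidable. With both unions and intersections, every finite behaviour is definable and inclusion is undecidable.

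## 1 Introduction

### 1.1 Context and Contributions

**Context.** Girard's *ludics* [9] starts from untyped proofs, the *designs*, and from their interaction. A type, or *behaviour*, is the set of designs passing some family of tests. Connectives come afterwards, so one must ask what singles out the behaviours that are denotations of formulas.

For MALL the answer is due to Fouqueré and Quatrini [7]: these are the *regular* behaviours satisfying a finiteness condition. Baelde, Doumane and Saurin [2] extended the interpretation of formulas to μMALL [1]. Pavaux [14] proved that inductive data types, and the functional types over them, are regular. She asked whether regularity, possibly with a supplementary condition, characterises μMALL. Behind this lies the question, raised in [7], of a language of connectives for the remaining behaviours.

**Contributions.** We solve the first problem and give two answers to the second.

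- We characterise the behaviours of μMALL, with arbitrary nesting of fixed points, in four equivalent ways (Theorem 22). A supplementary condition on infinite plays is necessary (Proposition 23).
- We show that if membership in a behaviour and in its orthogonal can be checked branch by branch, by any criterion whatever, then both are given by a thread condition (Theorem 13). Every Borel thread condition occurs (Theorem 14).
- We prove that the behaviours generated by tree automata are exactly those of μMALL with union types (Theorem 18). One can decide whether such a behaviour belongs to μMALL, and compute a formula when it does (Theorem 24).
- With unions and intersections together, all behaviours with finitely many visitable paths are definable (Theorem 25), and inclusion is undecidable (Theorem 26).

**Related Work.** The thread condition goes back to Niwiński and Walukiewicz [12] and was brought to μMALL in [3]. Clairambault [5] uses winning conditions to interpret fixed points in games. These works posit the condition, whereas we derive it. The direction from formulas to threads (Theorem 16) adapts the ordinal descent of Streett and Emerson [15], which Curzi and Leigh [6] have also combined with reducibility candidates.

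The translation between fixed-point terms and tree automata is Niwiński's [11]. What has to be added in ludics is control of the bi-orthogonal closure. Theorem 24 extends the decidability of inclusion for μMALL [2]. Its definability test resembles the path-closure test for deterministic tree languages [13].

Vouillon [18] studies union types interpreted by orthogonality. When unions are interpreted set-theoretically, subtyping with recursion, union and intersection is decidable [8], in contrast with Theorem 26.

### 1.2 Background

**Threads: the Life of One Subformula.** An interaction jumps between the components of a type. A *thread* is a sequence of moves that never jumps. Every behaviour designates a winner for each thread, but this information does not determine the behaviour in general.

**Simple Designs: Proofs as Trees.** A design is *simple* when it always acts on a variable that has just been bound. Simple designs are ordinary labelled trees, so automata can read them.

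**Locality: Validity Criteria.** A behaviour is *local* when a design belongs to it as soon as each of its branches does. This is the semantic form of having a validity criterion on infinite branches.

### 1.3 Outline

Section 2 fixes the setting. Section 3 describes the behaviours that are local on both sides, and Section 4 relates formulas to automata. Section 5 proves the characterisation. Section 6 treats unions together with intersections. The longer proofs are in the appendices.

## 2 Computational Ludics

### 2.1 Designs and Behaviours

We use the linear part of Terui's syntax [16], as in [14]. Fix a finite signature $\mathcal S$ of names with arities. Positive and negative designs are generated coinductively by

$$\mathfrak p::=\maltese\mid\Omega\mid x|\bar a\langle\mathfrak n_1,\dots,\mathfrak n_{\mathrm{ar}(a)}\rangle\qquad\qquad\mathfrak n::=\textstyle\sum_{a\in\mathcal S}a(x_1,\dots,x_{\mathrm{ar}(a)}).\mathfrak p_a .$$

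Designs are *linear*: in $x|\bar a\langle\vec{\mathfrak n}\rangle$, the sets $\{x\},\mathrm{fv}(\mathfrak n_1),\mathrm{fv}(\mathfrak n_2),\dots$ are pairwise disjoint. Substitution creates cuts, and $(\sum_a a(\vec x).\mathfrak p_a)|\bar b\langle\vec{\mathfrak n}\rangle$ reduces to $\mathfrak p_b[\vec{\mathfrak n}/\vec x]$.

A design is *atomic* if it is negative and closed, or positive, different from $\Omega$, with at most $x_0$ free. Apart from subterms, our designs are atomic. We write $\mathfrak p\perp\mathfrak n$ when $\mathfrak p[\mathfrak n/x_0]$ reduces to $\maltese$. A **behaviour** is a set $\mathbf B$ of designs of one polarity with $\mathbf B=\mathbf B^{\perp\perp}$. We say that $F$ **generates** $F^{\perp\perp}$.

The behaviours of each polarity form a complete lattice. Meets are intersections, and $\bigvee_i\mathbf B_i=(\bigcup_i\mathbf B_i)^{\perp\perp}$. Given $\mathbf B$, we write $\mathbf B_+$ and $\mathbf B_-$ for the positive and the negative one of $\mathbf B,\mathbf B^\perp$, and call them its *sides*.

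We use two basic theorems [9, 16, 4].

- *Associativity.* Normalising the terms of a substitution beforehand does not change the normal form of the result.
- *Monotonicity.* Write $\mathfrak d\preceq\mathfrak d'$ if $\mathfrak d'$ is obtained by replacing some $\Omega$'s by positive designs and some positive subdesigns by $\maltese$. Behaviours are upward closed for $\preceq$.

By associativity, admitting cuts in the members of a behaviour would change nothing. Admitting $\Omega$ as atomic would only add the empty behaviour and its orthogonal.

### 2.2 Plays

There are two players $p\in\{+,-\}$, and $\bar p$ is the opponent of $p$. An *address* is a finite word of pairs $(a,i)$ with $1\le i\le\mathrm{ar}(a)$. It belongs to $+$ if its length is even, and to $-$ otherwise.

A *move* $\xi\cdot a$ consists of an address and a name, and is played by the owner of $\xi$. It *opens* the addresses $\xi(a,i)$ and *justifies* the moves at these addresses. Moves at the empty address are *initial*. Placing the root of a design of polarity $p$ at the empty address turns its positive actions into moves of $p$ and its negative actions into moves of $\bar p$.

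The view $\ulcorner s\urcorner_p$ of a finite sequence is defined as usual. The empty sequence is its own view. If $m$ is initial or played by $p$, then $\ulcorner sm\urcorner_p=\ulcorner s\urcorner_p\,m$. Otherwise $\ulcorner sm\urcorner_p=\ulcorner s_0\urcorner_p\,m$, where $s_0$ is the prefix ending with the justifier of $m$.

**Definition 1.** A **play** is a nonempty, finite or infinite, alternating sequence of moves with distinct addresses. Its first move is initial, and every later move has its justifier in its player's view of the preceding prefix.

A **$p$-view** is a play in which each non-initial move of $\bar p$ is justified by the preceding move. A **thread** is a play that is a view for both players.

The $p$-views *of* a play are the views of its finite prefixes, together with the infinite limits of such views. Each move ends exactly one finite thread, and an infinite thread is an infinite word of pairs $(a,i)$. The $\bar p$-views of a $p$-view are exactly the threads it contains. A finite play read by $p$, followed by $\maltese$ if $p$ is to move, is a *path* in the sense of [14], and threads are the *trivial views* of that paper.

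A design of polarity $p$ is a tree of $p$-views. Whenever $p$ is to move, it gives an *answer*, which is a move, $\maltese$ or $\Omega$. The *interaction* of two designs is the sequence of moves obtained by letting each in turn answer its view. It is empty or a play, and the designs are orthogonal exactly when it stops on $\maltese$ [14, Appendix A].

**Definition 2.** Let $s$ be a play.

- The design $s^p$, of polarity $p$, answers as in $s$ on the views of $s$. If $s$ is finite and $p$ is to move, it answers $\Omega$ to $\ulcorner s\urcorner_p$. All its other answers are $\maltese$.
- Player $p$ **wins** $s$ in $\mathbf B$ if $s^p\in\mathbf B_p$.
- A finite play is **visitable** in $\mathbf B$ if it is the interaction of a design of $\mathbf B_+$ with a design of $\mathbf B_-$.
- A $p$-view $v$ is a **branch** of $\mathfrak d$ if $\mathfrak d$ answers like $v^p$ on all prefixes of $v$ where $p$ is to move, including $v$ itself.
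- A design is **simple** if all views in its tree are threads.

By convention $\epsilon^-=\sum_a a(\vec x).\maltese$, which lies in every negative behaviour. Simplicity is the second clause in Pavaux's definition of a simple behaviour.

We use the following facts constantly. We have $s^+\not\perp s^-$, so a play has at most one winner. If $\mathfrak d_+\not\perp\mathfrak d_-$ with interaction $s$, then $\mathfrak d_p\preceq s^p$ for both $p$. Nonempty prefixes of visitable plays are visitable. Finally, $v^{\bar p}$ is simple whenever $v$ is a $p$-view.

**Lemma 3.** Let $\mathfrak d,\mathfrak e$ have polarities $p,\bar p$.

1. If $\mathfrak e$ is simple and $\mathfrak d\not\perp\mathfrak e$, their interaction is a branch of $\mathfrak d$.
2. If $v$ is a $p$-view and $v^p\not\perp\mathfrak e$, their interaction is $v$, or a prefix of $v$ after which $\mathfrak e$ answers $\Omega$.
3. In any behaviour, every thread has exactly one winner.

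*Proof.* (1) Each non-initial move of $\mathfrak e$ is justified by the preceding move.

(2) Suppose the interaction so far is a prefix $r$ of $v$. If $p$ moves, it continues along $v$. If $\mathfrak e$ plays $m$, the new $p$-view is $r_0m$ for some prefix $r_0$ of $r$. Since $v^p$ does not answer $\maltese$, this view is a prefix of $v$. As $m$ does not occur in $r$, we get $r_0=r$.

(3) If $t^p\notin\mathbf B_p$, take $\mathfrak e\in\mathbf B_{\bar p}$ with $t^p\not\perp\mathfrak e$. By (2), and because $t$ is also a $\bar p$-view, $\mathfrak e\preceq t^{\bar p}$. So $\bar p$ wins $t$. ∎

### 2.3 Formulas

**Definition 4.** The **μMALL formulas** are given by the following grammar, where $I\subseteq\mathcal S$ and each variable has a polarity:

$$P::=X\mid\textstyle\bigoplus_{a\in I}\bar a\langle N^a_1,\dots,N^a_{\mathrm{ar}(a)}\rangle\mid\mu X.P\mid\nu X.P$$

$$N::=Y\mid\&_{a\in I}\,a(P^a_1,\dots,P^a_{\mathrm{ar}(a)})\mid\mu Y.N\mid\nu Y.N .$$

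**Extended formulas** also allow $A\vee B$ and $A\cap B$, for $A,B$ of equal polarity. A **∨-formula** does not use $\cap$, and an **∩-formula** does not use $\vee$. Formulas are *guarded*: a connective $\bigoplus$ or $\&$ separates every bound variable from its binder.

In μMALL, guardedness only excludes formulas such as $\mu X.X$. These denote a least or greatest behaviour, which has a guarded definition.

The positive connective is interpreted by

$$\textstyle[\![\bigoplus_{a\in I}\bar a\langle\vec N^a\rangle]\!]=\{\maltese\}\cup\{x_0|\bar a\langle\vec{\mathfrak n}\rangle : a\in I,\ \mathfrak n_i\in[\![N^a_i]\!]\}.$$

This set is a behaviour by internal completeness [16]. The negative connective is its De Morgan dual. The symbols $\vee,\cap,\mu,\nu$ denote join, meet, and least and greatest fixed points. Exchanging dual symbols gives a formula $A^\perp$ with $[\![A^\perp]\!]=[\![A]\!]^\perp$. Unless stated otherwise, formulas are closed.

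These are the usual synthetic connectives, and they include those of [14]. We write $0=\bigoplus_\emptyset$, $\top=\&_\emptyset$, and ${\uparrow}P=\blacktriangle(P)$ for a unary name $\blacktriangle$.

## 3 Threads and Local Behaviours

This section involves no formulas and no automata.

### 3.1 The Skeleton of a Behaviour

**Definition 5.** A **game** $G=(T,W)$ consists of a set $T$ of moves closed under justifiers, its *arena*, and a set $W$ of infinite threads in $T$. The threads of $W$ are won by $+$, and the other infinite threads in $T$ are won by $-$.

The **skeleton** of $\mathbf B$ is the game in which $T$ is the set of moves whose thread is visitable, and $W$ is the set of infinite threads in $T$ that $+$ wins in $\mathbf B$.

**Definition 6.** A design of polarity $p$ is **valid** in $G$ if:

- (V1) at each finite view of its tree that lies in $T$ and where $p$ is to move, it answers $\maltese$ or a move of $T$;
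- (V2) each infinite view of its tree that lies in $T$ contains an infinite thread won by $p$.

We write $\mathrm{Val}_p(G)$ for the valid designs and $\mathrm{Sim}_p(G)$ for the valid simple ones.

An interaction between two designs satisfying (V1) stays in $T$ and never meets $\Omega$.

**Lemma 7.** We have $\mathrm{Val}_p(G)=\mathrm{Sim}_{\bar p}(G)^\perp$. If $\mathrm{Val}_+(G)$ and $\mathrm{Val}_-(G)$ are the sides of a behaviour, then its visitable plays are the finite plays in $T$, and its skeleton is $G$.

*Proof.* Let $\mathfrak d\in\mathrm{Val}_p(G)$ and $\mathfrak e\in\mathrm{Sim}_{\bar p}(G)$ be non-orthogonal. Their interaction is an infinite branch of $\mathfrak d$ in $T$, so it contains a thread won by $p$. That thread is a view of $\mathfrak e$, which contradicts (V2) for $\mathfrak e$.

Conversely, an invalid $\mathfrak d$ has a branch $v$ of one of three kinds:

- $v$ is finite, lies in $T$, and is answered by $\Omega$;
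- $v$ lies in $T$ except for its last move, which is played by $p$;
- $v$ is infinite, lies in $T$, and all its infinite threads are won by $\bar p$.

In each case $v^{\bar p}\in\mathrm{Sim}_{\bar p}(G)$ and $\mathfrak d\not\perp v^{\bar p}$.

For the last claim, the two designs that follow a finite play in $T$ and otherwise answer $\maltese$ are valid. For an infinite thread $t$ in $T$, the design $t^p$ is valid exactly when $G$ gives $t$ to $p$. ∎

**Lemma 8.** Let $G$ be the skeleton of $\mathbf B$. A finite thread in $T$ is won by the player of its last move. A thread that leaves $T$ is lost by the first player to leave. Hence a simple design of polarity $p$ is valid in $G$ if and only if $p$ wins all its branches. In particular, the simple designs of $\mathbf B_p$ are valid.

*Proof.* Let $t$ be empty or a finite thread in $T$, with $p$ to move. By monotonicity $t^{\bar p}\in\mathbf B_{\bar p}$, which gives the first claim.

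Let $tm$ be a thread with $m\notin T$. The interaction of $(tm)^p$ with $t^{\bar p}$ is $tm$, which is not visitable. So $p$ does not win $tm$, and $\bar p$ does. Since $(tm)^{\bar p}$ answers $\Omega$ to $tm$, monotonicity shows that $\bar p$ wins all threads extending $tm$.

The remaining claims follow from Definition 6 and monotonicity. ∎

### 3.2 Locality and Regularity at Infinity

**Definition 9.** The behaviour $\mathbf B_p$ is **local** if it contains every design all of whose branches are won by $p$.

**Lemma 10.** $\mathbf B_p$ is local if and only if $\mathbf B_{\bar p}$ is generated by its simple designs.

*Proof.* Let $E$ be the set of simple designs of $\mathbf B_{\bar p}$. Suppose $\mathbf B_p=E^\perp$ and $\mathfrak d\notin\mathbf B_p$. A failing interaction with some $\mathfrak e\in E$ is a branch of $\mathfrak d$ won by $\bar p$, hence not by $p$. So $\mathbf B_p$ is local.

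Conversely, let $\mathbf B_p$ be local and $\mathfrak d\notin\mathbf B_p$. Some branch $v$ of $\mathfrak d$ has $v^p\not\perp\mathfrak e$ for some $\mathfrak e\in\mathbf B_{\bar p}$. By Lemma 3(2), their interaction $r$ is also a branch of $\mathfrak d$. Then $r^{\bar p}\in E$ and $\mathfrak d\not\perp r^{\bar p}$. Hence $\mathbf B_p=E^\perp$. ∎

Recall from [7, 14] that a design of a behaviour is *incarnated* if all its actions are visited in interactions with the orthogonal. Each design of the behaviour can be pruned to an incarnated one with the same interactions. A *shuffle* of two paths is a path made of their actions that restricts to each of them. A behaviour is **regular** if, on both sides, all paths of incarnated designs are visitable and visitable paths are closed under shuffle. The next lemma rephrases [14, Appendix B.1.3].

**Lemma 11.** $\mathbf B$ is regular if and only if its visitable plays are exactly the finite plays in the arena of its skeleton.

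A finite play is a shuffle of its views. The corresponding closure property for infinite plays is the condition missing from regularity.

**Definition 12.** A regular behaviour is **∞-regular** if the following holds for both players $p$ and every infinite play $s$ whose finite prefixes are visitable: if $p$ wins all the infinite $p$-views of $s$, then $p$ wins $s$.

**Theorem 13.** For a behaviour $\mathbf B$ with skeleton $G$, the following are equivalent:

- (a) $\mathbf B$ and $\mathbf B^\perp$ are local;
- (b) $\mathbf B_p=\mathrm{Val}_p(G)$ for both $p$;
- (c) $\mathbf B$ is ∞-regular.

*Proof.* Assume (a). By Lemma 8, the simple designs of $\mathbf B_{\bar p}$ are exactly those of $\mathrm{Sim}_{\bar p}(G)$. Lemmas 10 and 7 then give $\mathbf B_p=\mathrm{Sim}_{\bar p}(G)^\perp=\mathrm{Val}_p(G)$. The same two lemmas show that (b) implies (a).

Assume (b). Then $\mathbf B$ is regular by Lemmas 7 and 11. Let $s$ be an infinite play in $T$ whose infinite $p$-views are won by $p$. Each of these views contains a thread won by $p$, so $s^p$ is valid. This proves (c).

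Assume (c). We first show that every $\mathfrak d\in\mathbf B_p$ satisfies (V1). Let $r$ be a view in $T$ that $\mathfrak d$ has to answer. By Lemma 11 it is empty or visitable, so $r^{\bar p}\in\mathbf B_{\bar p}$. The interaction of $\mathfrak d$ with $r^{\bar p}$ passes through $r$ and converges. So the answer is $\maltese$ or a move of a visitable play, and such a move lies in $T$.

Now let $\mathfrak d\in\mathrm{Val}_p(G)$, and suppose $\mathfrak d\not\perp\mathfrak e$ with $\mathfrak e\in\mathbf B_{\bar p}$. Their interaction is an infinite play $s$ in $T$, won by $\bar p$. By (c), $p$ fails to win some infinite $p$-view $v$ of $s$, so $v^p\not\perp\mathfrak e'$ for some $\mathfrak e'\in\mathbf B_{\bar p}$. By Lemma 3(2) and (V1), this interaction is $v$. Every infinite thread in $v$ is therefore a branch of $\mathfrak e'$, and is won by $\bar p$. This contradicts (V2) for $\mathfrak d$.

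Thus $\mathrm{Val}_p(G)\subseteq\mathbf B_p$ for both $p$. It follows that $\mathbf B_p\subseteq\mathrm{Sim}_{\bar p}(G)^\perp=\mathrm{Val}_p(G)$. ∎

So an ∞-regular behaviour is determined by its skeleton. Conversely, every Borel game is such a skeleton.

**Theorem 14.** If $W$ is Borel, then $\mathrm{Val}_+(G)$ and $\mathrm{Val}_-(G)$ are the sides of a behaviour.

## 4 Fixed Points and Automata

We regard a design as its syntax tree. A node $x|\bar a\langle\dots\rangle$ is labelled $(i,\bar a)$, where $i$ is the position of $x$ in its binder ($i=0$ for $x_0$), and is linked to the summand that binds $x$. *MSO-definable* refers to monadic second-order logic over this structure.

For simple designs the links are redundant, so these are trees over a finite ranked alphabet. A set of simple designs is **recognisable** if a nondeterministic parity tree automaton accepts it.

We use the theorems of Büchi, McNaughton and Rabin (see [17]). On words and on trees, MSO-definability and recognisability coincide effectively, and inclusion is decidable. On infinite words, deterministic parity automata suffice.

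### 4.1 Generators of a Formula

A *trace* of a ∨-formula $A$ is an infinite sequence of formulas starting from $A$. Each step unfolds a fixed point, selects a disjunct, or selects an argument of a connective. Among the variables unfolded infinitely often, one has the outermost binder in $A$. The trace is *good* if this binder is a $\nu$.

**Definition 15.** A *derivation* of $\mathfrak d:A$, for $\mathfrak d$ simple, is a possibly infinite tree built with the following rules.

- $\mathfrak d:\eta X.C$ follows from $\mathfrak d:C[\eta X.C/X]$, for $\eta\in\{\mu,\nu\}$.
- $\mathfrak d:C_1\vee C_2$ follows from $\mathfrak d:C_1$, or from $\mathfrak d:C_2$.
- $\maltese:\bigoplus_{a\in I}\bar a\langle\vec N^a\rangle$ needs no premise. For $a\in I$, the design $x_0|\bar a\langle\vec{\mathfrak n}\rangle$ has this formula given all the premises $\mathfrak n_i:N^a_i$.
- $\sum_a a(\vec x).\mathfrak p_a:\&_{a\in I}\,a(\vec P^a)$ needs one premise for each $a\in I$ with $\mathfrak p_a\ne\maltese$. This premise is $\mathfrak q:P^a_i$, where $\mathfrak p_a=\mathfrak q[x_i/x_0]$ and $\mathfrak q$ is atomic.

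We write $L(A)$ for the set of simple designs having a derivation whose infinite branches all carry good traces.

**Theorem 16.** For every ∨-formula $A$, we have $[\![A]\!]=L(A)^{\perp\perp}$.

To go back from automata to formulas we need a standard unravelling lemma [11].

**Lemma 17.** Consider finitely many equations $X_q=\Phi_q$, each with a priority, where $\Phi_q$ is a finite join of connectives applied to variables. For each $q$ one can compute a ∨-formula with the same infinite unfolding as $X_q$. Its good traces are those along which the highest priority met infinitely often is even. If no $\Phi_q$ uses $\vee$, neither does the formula.

**Theorem 18.** A behaviour is the denotation of a ∨-formula if and only if it is generated by a recognisable set of simple designs. Both translations are effective.

Dually, ∩-formulas denote the orthogonals of such sets.

A game has **finite type** if $T$ is a regular language and $W$ is an ω-regular language. A behaviour has finite type if its skeleton does.

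**Proposition 19.** The μMALL behaviours of polarity $p$ are exactly the sets $\mathrm{Val}_p(G)$ with $G$ of finite type. The orthogonal of this behaviour is $\mathrm{Val}_{\bar p}(G)$. Both translations are effective.

*Proof.* Let $A$ be a μMALL formula of polarity $p$. Unfold it until it starts with a connective, and call the result $A_\epsilon$. If $A_\xi$ has index set $I$ and $a\in I$, put $\xi\cdot a$ in $T$. Let $A_{\xi(a,i)}$ be the corresponding argument, unfolded in the same way. An infinite thread in $T$ determines a trace, and we give the thread to $p$ when this trace is good.

The resulting game $G$ has finite type. Comparing Definitions 6 and 15 gives $L(A)=\mathrm{Sim}_p(G)$ and $L(A^\perp)=\mathrm{Sim}_{\bar p}(G)$. By Theorem 16 and Lemma 7, $[\![A]\!]^\perp=\mathrm{Val}_{\bar p}(G)$ and $[\![A]\!]=\mathrm{Val}_p(G)$.

Conversely, let $G$ have finite type. Take a deterministic parity automaton for the infinite threads won by $p$. By a product construction, we may assume that the state $q$ reached on $\xi$ determines the owner of $\xi$ and the set $I_q=\{a:\xi\cdot a\in T\}$. If the owner is $p$, put

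$$X_q=\textstyle\bigoplus_{a\in I_q}\bar a\langle X_{\delta(q,(a,1))},\dots,X_{\delta(q,(a,\mathrm{ar}(a)))}\rangle,$$

and otherwise use $\&$. Lemma 17 yields a μMALL formula whose game is $G$. ∎

### 4.2 Computing the Bi-Orthogonal

The closure $F^{\perp\perp}$ adds more than the designs above those of $F$, because a test that avoids every $\Omega$ of $F$ must respect constraints on the order of its questions. The simple part of the closure can still be computed.

**Proposition 20.** If $F$ is a recognisable set of simple designs, then the simple designs of $F^{\perp\perp}$ form an effectively recognisable set.

**Lemma 21.** If the simple designs of $\mathbf B_p$ form a recognisable set, then $\mathbf B$ has finite type, effectively.

*Proof.* For a thread $t$, the tree $t^p$ consists of a spine spelling $t$, with subtrees taken from a fixed finite list attached to it. A word automaton reading $t$ can therefore simulate the tree automaton on $t^p$. So the finite threads won by $p$ form a regular language, and the infinite ones an ω-regular language.

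By Lemma 8, a move is in $T$ exactly when each nonempty prefix of its thread is won by the player of its last move. Hence $T$ is regular and $W$ is ω-regular. ∎

## 5 The Behaviours of μMALL

### 5.1 The Characterisation

**Theorem 22.** For every behaviour $\mathbf B$, the following are equivalent:

1. $\mathbf B$ is the denotation of a μMALL formula;
2. $\mathbf B$ is ∞-regular and has finite type;
3. $\mathbf B$ and $\mathbf B^\perp$ are local, and $\mathbf B$ is MSO-definable;
4. $\mathbf B$ and $\mathbf B^\perp$ are both generated by recognisable sets of simple designs;
5. $\mathbf B$ is the denotation of a ∨-formula, and also of an ∩-formula.

*Proof.* Items (1) and (2) are equivalent by Proposition 19, Lemma 7 and Theorem 13. Item (1) implies (5) trivially, and (5) implies (4) by Theorem 18.

Assume (4). Both sides are local by Lemma 10, so $\mathbf B$ is ∞-regular by Theorem 13. It has finite type by Proposition 20 and Lemma 21. This gives (2).

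Assume (3). The simple designs of $\mathbf B$ form an MSO-definable set of trees, which is therefore recognisable. Lemma 21 and Theorem 13 give (2).

Finally assume (2). Both sides are local, and $\mathbf B=\mathrm{Val}_p(G)$ with $G$ of finite type. An MSO formula can label each action with the state that the automaton of Proposition 19 reaches on its address, since this state is determined along justifiers. Conditions (V1) and (V2) then only quantify over nodes, branches, and chains of justifiers within a branch. This gives (3). ∎

*Remark.* The theorem adapts to the exact setting of [14].

- The formula of Proposition 19 uses at $\xi$ the index set $\{a:\xi\cdot a\in T\}$. Restricting the connectives, for instance to binary ones, just restricts these sets accordingly.
- One may require $\mu$ to be positive and $\nu$ negative. Raise all priorities by 2, and let each state remember the priority of its predecessor. Give a positive state the largest odd number among 1 and these two priorities, and a negative state the largest even number among 0 and these two. The accepted threads are unchanged.
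- The equivalence of (1) and (2) holds with the same proof for an infinite signature, if index sets are finite and finite type includes that $T$ uses finitely many names.

### 5.2 Example and Discussion

Finite type cannot be removed from (2), since Theorem 14 provides uncountably many ∞-regular behaviours. Nor can ∞-regularity be weakened to regularity.

**Proposition 23.** There is a regular behaviour of finite type that is generated by a tree automaton and solves a MALL fixed-point equation, but is not a μMALL behaviour.

*Proof.* Take binary names $a,b$, and put

$$\Phi(X)=\bar a\langle{\uparrow}X,{\uparrow}X\rangle\oplus\bar b\langle{\uparrow}X,{\uparrow}X\rangle,\qquad K=\nu Y.\,\bar b\langle{\uparrow}Y,{\uparrow}Y\rangle,\qquad A=\mu X.(K\vee\Phi(X)).$$

The behaviour $\mathbf F=[\![A]\!]$ is the type of lazy binary trees with finitely many $a$'s. It is generated by an automaton (Theorem 18), so it has finite type. Since $[\![K]\!]\subseteq\Phi([\![K]\!])\subseteq\Phi(\mathbf F)$, we have $\mathbf F=\Phi(\mathbf F)$.

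Thus $\mathbf F$ lies between $[\![\mu X.\Phi]\!]$ and $[\![\nu X.\Phi]\!]$, which have the same arena $T$. It follows that the designs of $\mathbf F$ and $\mathbf F^\perp$ satisfy (V1) for $T$. Every finite play in $T$ is the interaction of a design of $[\![\mu X.\Phi]\!]$ with one of $[\![\nu X.\Phi]\!]^\perp$, so it is visitable in $\mathbf F$. By Lemma 11, $\mathbf F$ is regular.

Let $v$ be the infinite play in which $-$ descends the rightmost branch and visits the left child at each level. Player $+$ answers $b$ on the rightmost branch and $a$ at each left child. Every branch $t$ of $v^+$ contains at most one $a$, so $t^+\in L(A)$ and $+$ wins $t$.

However, $v^-\in L(A)^\perp=\mathbf F^\perp$. Indeed, a design of $L(A)$ not orthogonal to $v^-$ would follow $v$ forever. Its derivation could never select $K$ on the rightmost branch, and that trace would not be good. Hence $v^+\notin\mathbf F$, and $\mathbf F$ is not local. ∎

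In this example a test can see infinitely many $a$'s although no single thread does. Theorem 22 says that, among regular behaviours of finite type, discrepancies of this kind between an infinite play and its views are the only obstacle to being a formula.

### 5.3 Deciding Definability

**Theorem 24.** Let $A$ and $A'$ be ∨-formulas.

1. It is decidable whether $[\![A]\!]\subseteq[\![A']\!]$.
2. One can compute a μMALL formula $H$ such that $[\![H]\!]$ is the least local behaviour containing $[\![A]\!]$.
3. It is decidable whether $[\![A]\!]$ is a μMALL behaviour. If it is, then $[\![A]\!]=[\![H]\!]$.

The dual statements hold for ∩-formulas.

*Proof.* (1) By Theorem 16, the inclusion holds exactly when $L(A)$ is contained in the set of simple designs of $[\![A']\!]$. Both sets are effectively recognisable, the second by Proposition 20.

(2) Let $p$ be the polarity of $A$. Compute the skeleton $G$ of $[\![A]\!]$ by Proposition 20 and Lemma 21. Compute $H$ with game $G$ by Proposition 19. By Lemma 8, $L(A)\subseteq\mathrm{Sim}_p(G)=L(H)$, so $[\![A]\!]\subseteq[\![H]\!]$.

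Let $\mathbf C\supseteq[\![A]\!]$ be local. The branches of a design in $\mathrm{Sim}_p(G)$ are won by $p$ in $[\![A]\!]$, hence in $\mathbf C$. So $L(H)\subseteq\mathbf C$, and $[\![H]\!]\subseteq\mathbf C$.

(3) All μMALL behaviours are local, so it suffices to test whether $[\![H]\!]\subseteq[\![A]\!]$. ∎

Since ∩-formulas denote local behaviours, $H$ is a uniform interpolant. Every inclusion of $[\![A]\!]$ in the denotation of an ∩-formula factors through $[\![H]\!]$.

## 6 Unions with Intersections

Using both operations takes us well beyond regular behaviours. The first result shows that they suffice to decompose every behaviour. It rests on the tests from Girard's separation theorem [9].

**Theorem 25.** Every behaviour is a union of countable intersections of MALL behaviours. A behaviour has finitely many visitable plays if and only if it is the denotation of an extended formula without fixed points.

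Once fixed points are added, the ordering constraints of §4.2 can be iterated, and Theorem 24(1) fails.

**Theorem 26.** Given a signature and two extended formulas, it is undecidable whether the denotation of the first is included in that of the second.

The formulas in the proof describe first-order lazy data: their only negative connectives are $\uparrow$ and $\top$.

## 7 Conclusion

Two independent properties single out μMALL within ludics. Locality of a behaviour and of its orthogonal forces a thread condition. Finite type forces that condition to come from nested least and greatest fixed points. Regularity is the part of the first property that finite paths can see. If only one side is generated by an automaton, one obtains union or intersection types.

**Further Work.** We leave three questions open.

- Is the inclusion of an ∩-formula in a ∨-formula decidable?
- Is μMALL-definability decidable for all extended formulas?
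- Does Theorem 22 have a counterpart for non-linear designs? Lemma 3(2) uses linearity in an essential way.

## A Proofs of Section 3

### A.1 Proof of Lemma 11

Suppose the visitable plays are the finite plays in $T$. The actions of an incarnated design are visited, so they lie in $T$, and its paths are visitable. A shuffle of two paths in $T$ is again in $T$. So $\mathbf B$ is regular.

Conversely, let $\mathbf B$ be regular. A visitable play $s$, read by $p$, is a path of an incarnated design. So is $\ulcorner s\urcorner_p$, which is therefore visitable. Taking the view for one player and then for the other produces the thread of the last move of $s$. Hence this move is in $T$. By prefix closure, all moves of $s$ are in $T$.

We show by induction on length that every finite play $s$ in $T$ is visitable. For threads this is the definition of $T$. Otherwise $s$ is not a $p$-view for some $p$. Read by $p$, it is then a shuffle of $\ulcorner s\urcorner_p$ and of the prefix that precedes the last move of $\bar p$. Both are shorter plays in $T$. ∎

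### A.2 Proof of Theorem 14

It suffices to show that valid designs of opposite polarities are orthogonal. Lemma 7 then gives

$$\mathrm{Val}_p(G)\subseteq\mathrm{Val}_{\bar p}(G)^\perp\subseteq\mathrm{Sim}_{\bar p}(G)^\perp=\mathrm{Val}_p(G).$$

By (V1), a failing interaction is an infinite play $s$ in $T$. As in [12], we use a winning strategy to select a branch without winning threads.

Justification makes the moves of $s$ into a finitely branching tree. Let $J$ be the subtree of moves with infinitely many descendants. It contains the root and has no leaves. Let the players descend $J$, each choosing their own moves, and let $W$ decide the resulting thread. Borel games are determined [10], so one player, say $\bar p$, has a winning strategy.

The $p$-views of $s$ arrange its moves in a second finitely branching tree $U$. There, the parent of a move of $\bar p$ is its justifier, and the parent of a move of $p$ is its predecessor in $s$. A move's justifier always lies in the $p$-view ending with that move. So descendants for justification are also descendants in $U$.

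Descend $U$ through nodes with infinitely many descendants. At a move of $p$ that belongs to $J$, choose the child prescribed by the strategy. This child is in $J$, so the choice is allowed. Elsewhere choose any allowed child.

The result is an infinite $p$-view $v$ of $s$. Any infinite thread contained in $v$ lies in $J$. After a move of $p$, such a thread continues with the next move of $v$, because $v$ is a $p$-view. So it follows the strategy and is won by $\bar p$. This contradicts (V2) for the design of $p$. ∎

## B Proofs of Section 4

### B.1 Proof of Theorem 16

For ordinals $\alpha$, introduce formulas denoting the approximants of fixed points:

$$[\![\mu^\alpha X.C]\!]=\bigvee_{\beta<\alpha}[\![C[\mu^\beta X.C/X]]\!],\qquad[\![\nu^\alpha X.C]\!]=\bigcap_{\beta<\alpha}[\![C[\nu^\beta X.C/X]]\!].$$

For large $\alpha$ these are the fixed points. An *annotated unfolding* replaces $\eta X.C$ by $C[\eta^\beta X.C/X]$ for some $\beta$, or replaces $\eta^\alpha X.C$ by this formula for some $\beta<\alpha$.

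A trace in which all unfoldings of $\mu$ are annotated is good. To see this, let $X$ be the outermost variable unfolded infinitely often. Eventually no binder enclosing that of $X$ is unfolded. From then on, each unfolding of $X$ acts on a formula created by the previous one. If $X$ were bound by $\mu$, the ordinals would decrease forever. Dually, a trace in which all unfoldings of $\nu$ are annotated is not good.

**First inclusion: $L(A)\subseteq[\![A]\!]$.** Suppose $\mathfrak d\in L(A)\setminus[\![A]\!]$. Climb its derivation, annotating the unfoldings of $\nu$, and keeping to judgements whose design is outside the denotation of the formula. This is always possible:

- a $\nu$-formula denotes the intersection of its annotated unfoldings;
- a $\mu$-formula denotes the same behaviour as its unfolding;
- a join contains both disjuncts;
- at a connective, the conclusion is in its behaviour as soon as all the premises are in theirs.

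We obtain an infinite trace that is not good, a contradiction.

**Second inclusion: $L(A)^\perp\subseteq[\![A]\!]^\perp$.** A design orthogonal to each of a family of behaviours is orthogonal to their join. By guardedness, this gives:

$(*)$ If $\mathfrak e\notin[\![C]\!]^\perp$, then finitely many choices of disjuncts, unfoldings of $\nu$ and annotated unfoldings of $\mu$ turn $C$ into a formula $C'$ that starts with a connective and satisfies $\mathfrak e\notin[\![C']\!]^\perp$.

Let $A$ have polarity $p$, and let $\mathfrak d\notin[\![A]\!]^\perp$. We construct a branch $v$ of $\mathfrak d$ with $v^p\in L(A)$. Since $\mathfrak d\not\perp v^p$, this will finish the proof.

We maintain a finite view $r$ of $\mathfrak d$ with $\bar p$ to move, and the subdesign $\mathfrak p$ at $r$. Its variables are named by their addresses. Each address $\xi$ of $\bar p$ that is available and unused in $r$ carries a negative annotated formula $C_\xi$ and a design $\mathfrak n_\xi\in[\![C_\xi]\!]$. The invariant is that $\mathfrak p$ does not reduce to $\maltese$ after substituting the $\mathfrak n_\xi$. A round has two steps.

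*Step 1.* The invariant excludes $\mathfrak p=\maltese$. If $\mathfrak p=\Omega$, stop with $v=r$. Otherwise $\mathfrak p=\xi|\bar a\langle\vec{\mathfrak m}\rangle$. Let $\mathfrak m'_i$ be the normal form of $\mathfrak m_i$ after substitution. By linearity, $\xi$ does not occur in $\mathfrak m_i$. By associativity, $x_0|\bar a\langle\vec{\mathfrak m}'\rangle\not\perp\mathfrak n_\xi$.

Use $(*)$ to turn $C_\xi$ into $\&_{b\in I}\,b(\vec P^b)$, and append $\xi\cdot a$ to $r$. If $a\notin I$, stop with $v=r$. Otherwise the description of the positive connective gives an index $i$ with $\mathfrak m'_i\notin[\![P^a_i]\!]^\perp$.

*Step 2.* Use $(*)$ to turn $P^a_i$ into $\bigoplus_{b\in I'}\bar b\langle\vec N^b\rangle$. There are $b\in I'$ and $\mathfrak n_j\in[\![N^b_j]\!]$ with $x_0|\bar b\langle\vec{\mathfrak n}\rangle\not\perp\mathfrak m'_i$. Append $\xi(a,i)\cdot b$ to $r$, and give the newly opened addresses the formulas $N^b_j$ and the designs $\mathfrak n_j$. The new $\mathfrak p$ is the $b$-summand of $\mathfrak m_i$. The invariant holds by associativity.

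If $A$ is negative, start at Step 1 with $C_\epsilon=A$. If $A$ is positive, start at Step 2 with $\mathfrak d$ and $A$ in place of $\mathfrak m'_i$ and $P^a_i$. If the construction never stops, let $v$ be the limit of the views $r$.

Erasing annotations from the rewritings gives a derivation of $v^p:A$. At an address that $v$ leaves unused, $v^p$ is $\sum_a a(\vec x).\maltese$, which has a finite derivation for every negative formula. The only possible $\Omega$ in $v^p$ follows a name $a\notin I$, where the rules impose nothing. Every infinite branch of the derivation is a trace with annotated unfoldings of $\mu$, so it is good. ∎

### B.2 Proofs of Lemma 17 and Theorem 18

*Proof of Lemma 17.* Make the priorities $c(q)$ distinct, preserving parity and order. Define $A(q,\Gamma)$, where $\Gamma$ is a set of states whose variables are currently bound. Let $\Gamma'$ consist of the states of $\Gamma$ with priority at least $c(q)$.

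- If $q\in\Gamma'$, then $A(q,\Gamma)$ is the variable of $q$.
- Otherwise, bind a fresh variable for $q$, by $\nu$ if $c(q)$ is even and by $\mu$ if it is odd. The body is $\Phi_q$ with each $X_{q'}$ replaced by $A(q',\Gamma'\cup\{q\})$.

The recursion terminates because $\sum_{q\in\Gamma}2^{c(q)}$ increases. No binder lying between a binder and an occurrence of its variable has higher priority than that binder. So along a trace of $A(q,\emptyset)$, the outermost binder unfolded infinitely often has the highest priority among those met infinitely often. ∎

*Proof of Theorem 18.* Only finitely many formulas occur in the traces of $A$, and goodness is a parity condition. An automaton can therefore guess a derivation, so $L(A)$ is recognisable. Theorem 16 gives one direction.

Conversely, let $F$ be recognisable. We may assume it is nonempty, by adding $\maltese$ or $\epsilon^-$. Take an automaton for $F$ in which every state occurs in some accepting run. Each state then reads either negative nodes or positive nodes.

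A transition at a negative node assigns a state $q_a$ to each summand $a$. Let $I$ be the set of names $a$ such that $q_a$ does not accept $\Omega$. Write the equations

$$N_q=\bigvee_{q\to(q_a)_a}\&_{a\in I}\,a(P_{q_a,1},\dots,P_{q_a,\mathrm{ar}(a)}),\qquad P_{q,i}=\bigvee_{q\xrightarrow{(i,\bar b)}(q_1,\dots,q_k)}\bar b\langle N_{q_1},\dots,N_{q_k}\rangle .$$

An empty join is $0$, and each variable has the priority of its state. Let $A$ be the formula given by Lemma 17 for $N_{q_0}$ or $P_{q_0,0}$, where $q_0$ is the initial state.

An accepting run yields a derivation with good traces, so $F\subseteq L(A)$. Conversely, a derivation for $\mathfrak d\in L(A)$ yields a partial run. Complete it by putting $\Omega$ at the summands outside $I$, and any tree accepted from the current state wherever the derivation stops on $\maltese$. This gives $\mathfrak f\in F$ with $\mathfrak f\preceq\mathfrak d$. Hence $F^\perp=L(A)^\perp$, and $F^{\perp\perp}=[\![A]\!]$. ∎

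### B.3 Proof of Proposition 20

We may again assume $F\neq\emptyset$. Fix a simple design $\mathfrak d$ of the polarity $p$ of $F$. Nodes of different designs are identified by their paths from the root.

A *position* is a set $y$ of positive nodes of $\mathfrak d$ such that:

- no node of $y$ is labelled $\maltese$ or $\Omega$;
- $y$ is closed under positive ancestors;
- $y$ contains no two siblings.

A positive node $u\notin y$ *extends* $y$ if its strict positive ancestors are in $y$ and none of its siblings is.

Say that $y$ is *covered* if some $\mathfrak f\in F$ has the same labels as $\mathfrak d$ on $y$. Say that $(y,u)$ is *blocked* if some such $\mathfrak f$ also has $\Omega$ at $u$. Say that $y$ is *explorable* if it has a finite or infinite enumeration $u_0,u_1,\dots$ in which each $u_n$ extends $\{u_0,\dots,u_{n-1}\}$ and this pair is not blocked.

**Claim 1.** $\mathfrak d\notin F^{\perp\perp}$ if and only if some explorable position either is not covered, or is finite and has an unblocked extension labelled $\Omega$ in $\mathfrak d$.

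If $\mathfrak d\not\perp\mathfrak e$ with $\mathfrak e\in F^\perp$, the interaction is a $\bar p$-view $v$, and $v^{\bar p}\in F^\perp$ by monotonicity. So it suffices to consider the tests $v^{\bar p}$ whose failing interaction with $\mathfrak d$ is $v$.

Such views $v$ correspond to the nonempty sequences $u_0,u_1,\dots$ of positive nodes in which each node extends the set of earlier ones. All labels are proper moves, except that a last node may be labelled $\Omega$.

By Lemma 3(2), a simple $\mathfrak f$ fails against $v^{\bar p}$ in exactly two cases:

- for some $n$, it agrees with $\mathfrak d$ on $u_0,\dots,u_{n-1}$ and has $\Omega$ at $u_n$;
- all labels are proper, and it agrees with $\mathfrak d$ on all the $u_n$.

Excluding both cases for every $\mathfrak f\in F$ gives the claim.

**Claim 2.** A position $y$ is explorable if and only if, for every position $z\subsetneq y$, there are $u\in y\setminus z$ and a finite position $z_0\subseteq z$ such that $u$ extends $z_0$ and $(z_0,u)$ is not blocked.

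Given an enumeration, take for $u$ its first node outside $z$, and for $z_0$ the set of earlier nodes.

Conversely, order the nodes in type at most $\omega$. At each stage, list the least node of $y$ that is an unblocked extension of the nodes already listed. Enlarging a position cannot make an extension blocked. So a node that becomes available remains available, and is eventually listed. If the listed nodes formed a position $z\subsetneq y$, the hypothesis would give a node outside $z$ that becomes available at a finite stage. This proves the claim.

Finally, take an automaton for $F$ in which every state accepts some tree. A position $y$ is covered exactly when there is a partial run on $y$ and the adjacent negative nodes that satisfies the parity condition on all infinite branches within $y$. The pair $(y,u)$ is blocked when, in addition, the state that the run assigns to $u$ accepts $\Omega$. These properties, and finiteness, are MSO-definable over $\mathfrak d$. Claims 1 and 2 therefore give an MSO definition of the simple designs of $F^{\perp\perp}$. ∎

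## C Proofs of Section 6

### C.1 Proof of Theorem 25

First associate a MALL formula $A_{\mathfrak o}$ with each finite simple design $\mathfrak o$.

- For $\maltese$, take $0$.
- For $x_0|\bar a\langle\vec{\mathfrak n}\rangle$, take $\bar a\langle A_{\mathfrak n_1},\dots\rangle$.
- For $\sum_a a(\vec x).\mathfrak p_a$, take a $\&$ over the names with $\mathfrak p_a\ne\Omega$. All arguments are $0$, except that the $i$-th argument of $a$ is $A_{\mathfrak q}$ when $\mathfrak p_a=\mathfrak q[x_i/x_0]$.

Then $L(A_{\mathfrak o})$ consists of the simple designs above $\mathfrak o$. So $\{\mathfrak o\}^\perp=[\![A_{\mathfrak o}^\perp]\!]$ by Theorem 16.

Fix a design $\mathfrak d$. For each view $r$ at which $\mathfrak d$ has an answer other than $\Omega$, define a finite simple test $\mathfrak o_r$. It follows $r$, replies $\maltese$ to the answer of $\mathfrak d$ if that answer is a move, and has $\Omega$ everywhere else. Clearly $\mathfrak d\perp\mathfrak o_r$.

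If $\mathfrak d\not\preceq\mathfrak d'$, there is a common view $r$ at which the two answers differ, that of $\mathfrak d$ is not $\Omega$, and that of $\mathfrak d'$ is not $\maltese$. Then $\mathfrak d'\not\perp\mathfrak o_r$. Hence

$$\{\mathfrak d':\mathfrak d\preceq\mathfrak d'\}=\textstyle\bigcap_r\{\mathfrak o_r\}^\perp .$$

A behaviour is the union of these sets over its incarnated designs, which proves the first claim. If it has finitely many visitable plays, its incarnated designs are finite and finitely many. The union and the intersections are then finite. Being a behaviour, the union is a join, so we obtain a formula without fixed points.

For the converse, let $n\geq1$. Let $\tau_n\mathfrak d$ be obtained by replacing with $\Omega$ every answer that is, or replies to, a move whose address has length at least $n$. Then $\tau_n\mathfrak d\perp\mathfrak e$ exactly when $\mathfrak d\perp\mathfrak e$ and their interaction uses only shorter addresses. This condition is symmetric in $\mathfrak d$ and $\mathfrak e$.

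So a behaviour is closed under $\tau_n$ exactly when its visitable plays use only addresses of length less than $n$. This property is preserved by orthogonal and by intersection, and a positive connective raises $n$ by at most one. Every formula without fixed points therefore has it for some $n$. Only finitely many plays use addresses of bounded length. ∎

### C.2 Proof of Theorem 26

We reduce Post's correspondence problem. Take a finite set $J$ of unary names, binary names $a,b,\#,z$, and a nullary name $o$. Put $1=\bar o\langle\rangle$ and

$$\mathit{Str}=\nu Y.\textstyle\bigoplus_{c\in\{a,b\}}\bar c\langle{\uparrow}1,\,{\uparrow}\overline{\#}\langle{\uparrow}1,{\uparrow}Y\rangle\rangle,\qquad U=\nu X.\big(\bigoplus_{j\in J}\bar j\langle{\uparrow}X\rangle\oplus\bar z\langle{\uparrow}\mathit{Str},\top\rangle\big).$$

Let $Z$ be $U$ with ${\uparrow}0$ in place of $\top$. We identify these formulas with their denotations.

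A design of $U$ plays indices from $J$, and may then play $z$. The first argument of $z$ is a stream of *cells*. Each cell has a label and a *tooth*, which answers $o$ or $\maltese$. The second argument of $z$ is the *flag*. The flag is *closed* if it answers $\maltese$ to $\blacktriangle$. Thus $Z$ consists of the designs of $U$ whose flag, if present, is closed.

**Demands.** Consider pairs $(u,w)$, where $u\in J^*$ and $w$ is a nonempty finite prefix of a word $c_1\#c_2\#\cdots$ with $c_i\in\{a,b\}$. A design *shows* $(u,w)$ if it plays $u$ and then $z$, its first $|w|$ cells are labelled by $w$, and their teeth all answer $o$.

A *demand* is a set $K$ of pairs closed under extension of $w$. Put

$$\mathbf H(K)=\{\mathfrak d\in U:\text{ if }\mathfrak d\text{ shows a pair of }K,\text{ its flag is closed}\}.$$

Let $\mathfrak t_{u,w}$ be the following test. It reads $u$, $z$ and the labels $w$. It then queries the teeth $|w|,\dots,1$ in decreasing order, and finally queries the flag. It answers $\Omega$ to any move replying to this last query, and $\maltese$ to any earlier deviation. We have $\mathbf H(K)=U\cap\{\mathfrak t_{u,w}:(u,w)\in K\}^\perp$, so $\mathbf H(K)$ is a behaviour.

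Clearly $\mathbf H(\emptyset)=U$, $Z\subseteq\mathbf H(K)$, and $\bigcap_i\mathbf H(K_i)=\mathbf H(\bigcup_iK_i)$. Moreover,

$$\mathbf H(K)\subseteq\mathbf H(K')\iff K'\subseteq K.\tag{1}$$

Indeed, a pair in $K'\setminus K$ gives a separating design: it shows that pair, has $\maltese$ after those cells, and has $\Omega$ at the flag.

**Increasing a demand.** Let $S$ be a set of labels. Take a simple design of $Z$, and a cell with label in $S$ whose successor is absent or has tooth $\maltese$. Replace the tooth of this cell by $\Omega$. Let $F_S$ be the set of all designs so obtained.

The set $F_S$ is recognisable, so $F_S^{\perp\perp}$ is denoted by a ∨-formula $B_S$ (Theorem 18). The construction of that theorem applied to $F_S$ may be carried out with $\uparrow$ and $\top$ as the only negative connectives, since summands outside the arena of $Z$ accept $\Omega$. Define

$$O_S(X)=(X\vee B_S)\cap U .$$

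Let $K_S$ be the set of pairs $(u,w)$ such that $(u,w')\in K$ for some prefix $w'$ of $w$ whose last letter is not in $S$.

**Lemma 27.** $O_S(\mathbf H(K))=\mathbf H(K_S)$.

*Proof.* Let $(u,w')\in K$ with last letter outside $S$. The test $\mathfrak t_{u,w'}$ is orthogonal to $\mathbf H(K)$. It is also orthogonal to $F_S$, because it queries a tooth with label in $S$ only after the next tooth has answered $o$. This gives the inclusion from left to right.

For the converse, let $\mathfrak d\in\mathbf H(K_S)$ and $\mathfrak e\in\mathbf H(K)^\perp\cap F_S^\perp$, and suppose $\mathfrak d\not\perp\mathfrak e$. Closing the flag of $\mathfrak d$ gives a design of $Z$, which is orthogonal to $\mathfrak e$. So the flag of $\mathfrak d$ is not closed, and the interaction has a finite prefix $r$ ending with the query of the flag. Since $\mathfrak e\in Z^\perp$, the earlier moves lie in the arena of $U$.

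Thus $r^+\in U$ and $r^+\not\perp\mathfrak e$. It follows that $r^+\notin\mathbf H(K)$, so $r^+$ shows a pair of $K$. Let $(u,w)$ be the longest pair it shows, which is also in $K$. The design $\mathfrak d$ shows this pair and its flag is not closed. Hence $(u,w)\notin K_S$, and the last letter of $w$ is in $S$.

By maximality, tooth $|w|+1$ is not queried in $r$. Let $r_0$ be the prefix of $r$ ending with the query of tooth $|w|$. Then $r_0^+\in F_S$ and $r_0^+\not\perp\mathfrak e$, a contradiction. ∎

**Counters.** Say that $K$ has *counter* $n$ if, for all $u\in J^*$ and $c\in\{a,b\}^\omega$, the shortest prefix $w$ of $c_1\#c_2\#\cdots$ with $(u,w)\in K$ has length $2n(u,c)+1$. Intersection of behaviours takes the minimum of counters. By (1), inclusion is the pointwise order on counters.

For $S\subseteq\{a,b\}$, put $R_S=O_{\{\#\}}\circ O_S$. By Lemma 27, $R_S$ increases the counter $n=n(u,c)$ by one if $c_{n+1}\in S$, and leaves it unchanged otherwise. For a word $\gamma$ of such sets, $R_\gamma$ applies the corresponding operators from left to right.

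Let $K_0$ be the set of all pairs $(\epsilon,w)$. The behaviour $\mathbf H(K_0)$ is the union, and hence the join, of

$$\textstyle\bigoplus_j\bar j\langle{\uparrow}U\rangle\oplus\bar z\langle{\uparrow}\mathit{Str},{\uparrow}0\rangle\qquad\text{and}\qquad\bar z\big\langle{\uparrow}\bigoplus_{c\in\{a,b\}}\bar c\langle{\uparrow}0,{\uparrow}\overline\#\langle{\uparrow}1,{\uparrow}\mathit{Str}\rangle\rangle,\top\big\rangle .$$

So it is denoted by a formula $H_0$. Given a word $\gamma(j)$ of sets for each $j\in J$, define the guarded formula

$$A_\gamma=\nu X.\ H_0\cap\Big(\textstyle\bigoplus_j\bar j\langle{\uparrow}R_{\gamma(j)}(X\cap U)\rangle\oplus\bar z\langle{\uparrow}\mathit{Str},\top\rangle\Big).$$

Its body has the same value on the greatest behaviour as on $U=\mathbf H(\emptyset)$. It preserves the family of behaviours $\mathbf H(K)$, which is closed under intersections. Considering approximants, we get $[\![A_\gamma]\!]=\mathbf H(K)$ for some demand $K$.

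For $u=j_1\cdots j_m$, write $\gamma(u)=\gamma(j_m)\cdots\gamma(j_1)$. The operators $R_S$ act separately on each $u$. So the fixed-point equation and induction on $|u|$ show that $K$ has a counter $n_\gamma$. Its value $n_\gamma(u,c)$ is obtained from $0$ by performing the steps of $\gamma(u)$.

**The reduction.** Let $g,h:J\to\{a,b\}^*$ be an instance of Post's problem. By doubling letters, we may assume that all the words have even length. Regard letters as singleton sets, and let $\ell(j)$ consist of $(|g(j)|+|h(j)|)/2$ copies of $\{a,b\}$. Then

$$n_\ell(u,c)=\tfrac12\big(|g(u)|+|h(u)|\big).$$

Also $n_g(u,c)\le|g(u)|$, with equality exactly when $g(u)$ is a prefix of $c$, and likewise for $h$. Therefore $\min(n_g,n_h)\ge n_\ell$ holds at $(u,c)$ exactly when $g(u)=h(u)$ and this word is a prefix of $c$.

Now consider the inclusion

$$[\![\,R_{\{a,b\}}(A_g\cap A_h)\ \cap\ \textstyle\bigoplus_j\bar j\langle{\uparrow}U\rangle\,]\!]\ \subseteq\ [\![A_\ell]\!].$$

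The second conjunct on the left restricts the comparison (1) to nonempty words $u$. So the inclusion holds exactly when $\min(n_g,n_h)+1\le n_\ell$ for all $u\ne\epsilon$ and all $c$. This is the case if and only if the instance has no solution. ∎
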